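\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Twisted central values of prime level]{Twisted central values of prime level: Merel's hypothesis and Farkas identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime such that $X_0(p)$ has positive genus, and let $\chi$ be a Dirichlet character modulo $p$ that is not even quadratic. We prove that
$$L(f,\chi,1)\neq 0$$
for some newform $f\in S_2(\Gamma_0(p))$. This is Merel's hypothesis $H_p(\chi)$. Our result closes the gap between the range $p>10^{25}$ of Kowalski--Michel and the computations of Merel--Stein for $p<1000$. For odd $\chi$ we also obtain $L(f,1)\neq0$. As an application, we classify the convolution identities of Farkas type for all characters of prime modulus, and confirm the expectation of Guerzhoy--Wong that even characters admit none.
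\end{abstract}

\maketitle

\section{Introduction}

We write $\hh$ for the upper half plane, $e(z)=e^{2\pi i z}$ and $q=e(z)$. The letter $p$ always stands for an odd prime, and $\chi$ for a Dirichlet character modulo $p$. For a newform $f=\sum a_nq^n$ of weight $2$, the function $L(f,\chi,s)$ is the analytic continuation of $\sum \chi(n)a_nn^{-s}$.

In 2001, while studying elliptic curves whose $p$-torsion is rational over $\mathbb{Q}(\mu_p)$, Merel \cite{merel} was led to the hypothesis
\begin{align*}
H_p(\chi):\quad \text{there is a newform $f\in S_2(\Gamma_0(p))$ with $L(f,\chi,1)\neq0$.}
\end{align*}
There are two evident obstructions. The space $S_2(\Gamma_0(p))$ is zero for $p=3,5,7,13$, and the functional equation has sign $-1$ when $\chi$ is even and quadratic (that is, of order exactly $2$). The question is whether there are any others. Merel treated some special families of characters. The general results are the following, from \cite{km} (see also the appendix to \cite{merel}) and \cite[Section 3]{ms}.

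\begin{theorem}[Kowalski--Michel 2001, Merel--Stein 2001]\label{known}
Let $\chi^2\neq1$.
\begin{itemize}
\item[i)] If $p>10^{25}$, then $H_p(\chi)$ holds.
\item[ii)] If $p=11$ or $13<p<1000$, then $H_p(\chi)$ holds.
\end{itemize}
\end{theorem}

Part i) comes from estimates for averages of central values, and part ii) from a computer calculation.

The problem is connected with convolution sums of divisor functions. For nontrivial $\chi$ and $n\geq1$, let $\delta_\chi(n)=\sum_{d\mid n}\chi(d)$. If $\chi$ is odd, put $\delta_\chi(0)=L(0,\chi)/2$. If $\chi$ is even, we allow $\delta_\chi(0)$ and $\delta_{\ov\chi}(0)$ to be any complex numbers. Consider the identities
\begin{align}
\sum_{j=0}^n\delta_\chi(j)\delta_{\ov\chi}(n-j)&=\alpha\sum_{d\mid n,\ p\nmid d}d,\label{F1}\\
\sum_{j=0}^n\delta_\chi(j)\delta_{\chi}(n-j)&=\alpha\sum_{d\mid n}\chi^2(d)d+\beta\sum_{d\mid n}\chi^2(n/d)d\qquad(\chi^2\neq1).\label{F2}
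\end{align}
We say that one of them \emph{holds} if it is true for all $n\geq1$ for some choice of the constants. Farkas \cite{farkas} found \eqref{F1} for $p=3$. The later results, all of which are stated in \cite[Section 1]{gw}, are as follows.

\begin{theorem}[Guerzhoy--Raji, Guerzhoy--Wong]\label{gwth}\leavevmode
\begin{itemize}
\item[i)] For odd quadratic $\chi$, \eqref{F1} holds if and only if $p=3$ or $7$.
\item[ii)] For $p\equiv5\pmod 8$ and quartic $\chi$, each of \eqref{F1} and \eqref{F2} holds if and only if $p=5$ or $13$.
\item[iii)] If $(p-1)/2$ is a prime congruent to $1$ modulo $4$, then \eqref{F1} fails for every even $\chi$.
\end{itemize}
\end{theorem}

Guerzhoy and Wong expect that all identities of this kind come from Eisenstein series of weight one, and hence from odd characters. In this paper we answer both questions for every prime and every character.

\begin{theorem}[Main Theorem]\label{main}
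Let $p=11$ or $p\geq17$.
\begin{itemize}
\item[i)] If $\chi$ is odd, then there is a newform $f\in S_2(\Gamma_0(p))$ with
$$L(f,1)L(f,\chi,1)\neq0.$$
\item[ii)] If $\chi$ is even and not quadratic, then $H_p(\chi)$ holds.
\item[iii)] If $\chi$ is even and quadratic, then $H_p(\chi)$ fails.
\end{itemize}
\end{theorem}

For odd $\chi$ we compare a product of two Eisenstein series with the Eisenstein series that has the same constant terms. Eight Fourier coefficients suffice to show that the difference is a nonzero cusp form. For even $\chi$, the failure of $H_p(\chi)$ imposes a reciprocity law on the partial sums of $\im\chi$. If $\chi(2)=\pm1$, this law is inconsistent. Otherwise the partial sums glue to a function on the modular curve that violates the spectral gap. We quote Theorem \ref{known} ii) only for even $\chi$ with $\chi(2)\neq\pm1$ and $p<1000$, and we do not use Theorem \ref{known} i).

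The comparison of constant terms also gives the following classification.

\begin{theorem}\label{farkasth}
Let $\chi$ be nontrivial.
\begin{itemize}
\item[i)] \eqref{F1} holds if and only if $\chi$ is odd and $p\in\{3,5,7,13\}$.
\item[ii)] If $\chi^2\neq1$, then \eqref{F2} holds if and only if
$$(p,\operatorname{ord}\chi)\in\{(5,4),(7,6),(11,10),(13,4),(19,6)\}.$$
\item[iii)] If $\chi$ is odd, $\chi^2\neq1$, and $(p,\operatorname{ord}\chi)$ is not in this list, then there is a newform $f\in S_2(\Gamma_0(p),\chi^2)$ with $L(f,1)L(f,\ov\chi,1)\neq0$.
\end{itemize}
\end{theorem}

Section \ref{s2} recalls how products of Eisenstein series detect central values. In Section \ref{s3} we compute constant terms at the two cusps, in a way that does not require modularity. Section \ref{s4} treats odd characters. In Section \ref{s5} we treat even characters and prove Theorem \ref{main}. Theorem \ref{farkasth} is proved in Section \ref{s6}.

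\section{Notation and preliminaries}\label{s2}

Let $\tau(\chi)=\sum_{a=1}^{p-1}\chi(a)e(a/p)$. For nontrivial $\chi$ and nontrivial even $\psi$ modulo $p$, we define
\begin{align*}
G_\chi(z)&=\sum_{n\geq0}\delta_\chi(n)q^n, &
E(z)&=\frac{p-1}{24}+\sum_{a,d\geq1,\ p\nmid d}d\,q^{ad},\\
\widetilde E_\psi(z)&=\frac{L(-1,\psi)}2+\sum_{a,d\geq1}\psi(d)d\,q^{ad}, &
\widehat E_\psi(z)&=\sum_{a,d\geq1}\psi(a)d\,q^{ad}.
\end{align*}
We use the following standard facts, see \cite[Chapters 4 and 7]{miyake}. If $\chi$ is odd, then $G_\chi\in M_1(\Gamma_0(p),\chi)$. The Eisenstein subspace of $M_2(\Gamma_0(p))$ is spanned by $E$, and that of $M_2(\Gamma_0(p),\psi)$ by $\widetilde E_\psi$ and $\widehat E_\psi$. In both spaces the cusp forms are spanned by newforms.

The next statement is Rankin's method in the form given by Shimura \cite{shimura}. It is used in the same way in \cite[Corollary 1]{gw}.

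\begin{theorem}\label{rankin}
Let $\chi$ and $\psi$ be odd characters modulo $p$. If $G_\chi G_\psi$ is not in the Eisenstein subspace, then there is a newform $f\in S_2(\Gamma_0(p),\chi\psi)$ with $L(f,1)L(f,\ov\psi,1)\neq0$.
\end{theorem}

\begin{proof}
Eisenstein series are orthogonal to cusp forms, so $\langle f,G_\chi G_\psi\rangle\neq0$ for some newform $f=\sum a_nq^n$. Let
$$\mathcal{E}(z,s)=\sum_{\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\Gamma_\infty\backslash\Gamma_0(p)}\ov\chi(d)(cz+d)^{-1}(\im\gamma z)^s.$$
For large real $s$, unfolding and \cite[Lemma 1]{shimura} give
\begin{align*}
\langle f,G_\psi\,\mathcal{E}(\cdot,s)\rangle
=\frac{\Gamma(s+1)}{(4\pi)^{s+1}}\sum_{n\geq1}\frac{a_n\delta_{\ov\psi}(n)}{n^{s+1}}
=\frac{\Gamma(s+1)}{(4\pi)^{s+1}}\cdot\frac{L(f,s+1)L(f,\ov\psi,s+1)}{L(2s+1,\chi)}.
\end{align*}
Both sides continue to $s=0$, where $\mathcal{E}(z,0)$ is a nonzero multiple of $G_\chi(z)$, see \cite[Section 7.2]{miyake}. Since $L(1,\chi)\neq0$, the result follows.
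\end{proof}

An automorphism $\sigma$ of $\cc$ carries \eqref{F1} or \eqref{F2} for $\chi$ to the same identity for $\sigma\circ\chi$, with new constants. We may therefore replace $\chi$ by a Galois conjugate, which we select with the following lemma.

\begin{lemma}\label{roots}
Let $m(N)$ be the least value of $\zeta+\ov\zeta$ over the primitive $N$-th roots of unity $\zeta$. Then
$$m(3)=-1,\quad m(4)=0,\quad m(6)=1,\quad m(10)=\frac{1-\sqrt5}2,$$
and $m(N)<-1.24$ for all other $N\geq2$.
\end{lemma}

\begin{proof}
The four listed values and $m(2)=-2$ are clear. For the remaining $N$, take $\zeta=e(k/N)$ with $k=(N-1)/2$, $N/2-1$ or $N/2-2$, according as $N$ is odd, $N\equiv0\pmod4$ or $N\equiv2\pmod 4$. The argument of $\zeta$ lies in $[5\pi/7,\pi]$, and $2\cos(5\pi/7)<-1.24$.
\end{proof}

\section{Gauss sums and constant terms of $G_\chi(z)$}\label{s3}

We assign weight $1$ to $G_\chi$ for either parity of $\chi$. For a series $F$ of weight $k$ and $r\in\{0,1/p\}$, we put
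$$[F]_r=\lim_{t\to0^+}t^kF\Big(r+\frac{it}{2\pi}\Big).$$
If $F$ is modular, this is a normalization of its constant term at the cusp $r$. Adding a constant to $F$ does not change $[F]_r$.

\begin{lemma}\label{const}
Let $\chi$ be nontrivial, and let $\psi$ be nontrivial and even. Then
\begin{align*}
[G_\chi]_0&=L(1,\chi), & [G_\chi]_{1/p}&=\tau(\chi)L(1,\ov\chi)/p,\\
[E]_0&=(1-1/p)\zeta(2), & [E]_{1/p}&=-(1-1/p)\zeta(2)/p,\\
[\widetilde E_\psi]_0&=0, & [\widetilde E_\psi]_{1/p}&=\tau(\psi)L(2,\ov\psi)/p,\\
[\widehat E_\psi]_0&=L(2,\psi), & [\widehat E_\psi]_{1/p}&=0.
\end{align*}
\end{lemma}

\begin{proof}
In each case $F(r+it/2\pi)$ is a constant plus $\sum_{a,d\geq1}\phi(a,d)d^{k-1}e^{-adt}$, where $\phi$ has period $p$ in both variables. The Mellin transform of this sum is $\Gamma(s)Z(s)$, where
$$Z(s)=\sum_{a,d\geq1}\phi(a,d)a^{-s}d^{k-1-s}.$$
Up to a power of $p$, this is a finite combination of products of two Hurwitz zeta functions. Let $\phi_1(a)$ be the mean of $\phi$ over $d$, and $\phi_2(d)$ its mean over $a$.

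For $k=2$, the only possible pole of $Z$ in $\re s\geq3/2$ is a simple pole at $s=2$, with residue $\sum\phi_1(a)a^{-2}$. For $k=1$, the function $\phi$ has mean zero and $\phi-\phi_1-\phi_2$ contributes an entire function. So the only possible pole is a simple pole at $s=1$, with residue $\sum\phi_1(a)/a+\sum\phi_2(d)/d$. Moving the contour in the inverse Mellin transform to $\re s=k-1/2$ shows that $[F]_r$ is this residue.

The values at $r=0$ follow at once. At $r=1/p$ the function $\phi$ contains the factor $e(ad/p)$. For the four series, $\phi_1(a)$ is then
$$\ov\chi(a)\tau(\chi)/p,\qquad \mathbf 1_{p\mid a}-1/p,\qquad \ov\psi(a)\tau(\psi)/p,\qquad 0,$$
respectively, and $\phi_2=0$ for $G_\chi$. This gives the second column.
\end{proof}

\begin{proposition}\label{parity}
If \eqref{F1} holds, then $\chi$ is odd. If \eqref{F2} holds, then $|\beta|=\sqrt p\,|\alpha|\neq0$.
\end{proposition}

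\begin{proof}
Under \eqref{F1}, the series $G_\chi G_{\ov\chi}-\alpha E$ is constant. Lemma \ref{const} and $\tau(\chi)\tau(\ov\chi)=\chi(-1)p$ give
$$|L(1,\chi)|^2=\alpha(1-1/p)\zeta(2),\qquad \chi(-1)|L(1,\chi)|^2=-\alpha(1-1/p)\zeta(2).$$
As $L(1,\chi)\neq0$, we obtain $\chi(-1)=-1$.

Under \eqref{F2}, the series $G_\chi^2-\alpha\widetilde E_{\chi^2}-\beta\widehat E_{\chi^2}$ is constant. Therefore
$$\beta=\frac{L(1,\chi)^2}{L(2,\chi^2)}\neq0,\qquad \alpha=\frac{\tau(\chi)^2}{p\,\tau(\chi^2)}\,\ov\beta,$$
and both Gauss sums have absolute value $\sqrt p$.
\end{proof}

\section{The cuspidal part of $G_\chi(z)G_{\ov\chi}(z)$}\label{s4}

From now on $p\geq5$, and we write
$$x=\chi(2),\qquad y=\chi(3),\qquad u=x+\ov x,\qquad v=y+\ov y.$$
Guerzhoy and Wong \cite{gw} handled quartic characters by testing the identities at $n\leq3$. The equation at $n=4$ allows us to remove the restriction on the order.

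\begin{theorem}\label{odd}
If $\chi$ is odd and $p=11$ or $p\geq17$, then \eqref{F1} fails.
\end{theorem}

\begin{proof}
Suppose that \eqref{F1} holds. Put $A=\delta_\chi(0)$, so that $\delta_{\ov\chi}(0)=\ov A$. The weight $2$ form $G_\chi G_{\ov\chi}-\alpha E$ is constant, hence zero. Thus
\begin{align}
24|A|^2=(p-1)\alpha.\label{n0}
\end{align}
Let $\Lambda(w)=\ov Aw+A\ov w$, which is linear over $\mathbb R$. The cases $n=1,2,3,4$ of \eqref{F1} give
\begin{align}
\Lambda(1)=\alpha,\quad \Lambda(x)=2\alpha-1,\quad \Lambda(y)=3\alpha-2-u,\quad \Lambda(x^2)=4\alpha-3-u-v.\label{n14}
\end{align}
Since $x^2=ux-1$, it follows that
\begin{align}
(5-2u)\alpha=3+v.\label{alpha}
\end{align}

Suppose first that $x=-1$. Then \eqref{n14} and \eqref{alpha} give $\alpha=1/3$, $y=\pm i$ and $\Lambda(y)=1$. Hence $4|A|^2=\Lambda(1)^2+\Lambda(y)^2=10/9$. Now \eqref{n0} gives $p=21$, which is not prime.

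Suppose next that $x=1$. Then $\alpha=1$ and $y=-1$, so $\delta_\chi$ takes the values $2,0,3,0,4$ at $2,3,4,6,8$. The cases $n=6,7,8$ of \eqref{F1} read
$$2\re\delta_\chi(5)+12=12,\qquad \Lambda(\delta_\chi(7))+4\re\delta_\chi(5)=8,\qquad 13+2\re\delta_\chi(7)=15.$$
Hence $\chi(7)=\pm i$ and $\Lambda(\chi(7))=7$, so that $4|A|^2=50$. Now \eqref{n0} gives $p=301=7\cdot43$, which is again not prime.

Finally let $x\neq\pm1$. We have $\Lambda(x)-x\Lambda(1)=A(\ov x-x)$. Taking absolute values and using \eqref{alpha}, we get
$$|A|^2(4-u^2)=(2\alpha-1)^2+\alpha^2-u\alpha(2\alpha-1)=(u+v-1)\alpha+1.$$
By \eqref{n0} and \eqref{alpha} this becomes
\begin{align}
\frac{(p-1)(4-u^2)}{24}=u+v-1+\frac{5-2u}{3+v},\label{key}
\end{align}
and \eqref{key} holds for every conjugate of $\chi$. The right side is convex in $v\in[-2,2]$, so it is at most $\max(2-u,\,2+3u/5)$.

If the order of $x^2$ is not $4$, $6$ or $10$, then Lemma \ref{roots} provides a conjugate with $u^2-2\leq-1$. Then $|u|\leq1$, and \eqref{key} gives $p\leq25$. Otherwise $x$ has order $8$, $12$ or $20$. Taking $u=\sqrt2$, $\sqrt3$ or $2\cos(3\pi/10)$, we get $p\leq35$, $p\leq73$ or $p\leq25$, respectively. The order of $x$ divides the order of $2$ modulo $p$, which is $9$ for $p=73$. This leaves $p=11,17,19,23$, together with $p=37,61$ when $x$ has order $12$.

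Since $\chi$ is odd and $x\neq\pm1$, the pair $(x,y)$ is conjugate to one in the following table. The last two columns give the two sides of \eqref{key}, rounded to two decimals.
$$
\begin{array}{c|c|c|c|c|c}
p&\text{relation modulo }p&x&y&\text{left}&\text{right}\\ \hline
11&3\equiv2^8&e(1/10)&e(8/10)&0.58&1.72\\
17&2\equiv3^{-2}&e(-1/8)&e(1/16)&1.33&2.71\\
19&3\equiv2^{13}&e(1/6)&e(1/6)&2.25&1.75\\
19&3\equiv2^{13}&e(1/18)&e(13/18)&0.35&1.00\\
23&3\equiv2^8&e(1/11)&e(8/11)&1.07&1.00\\
37&3\equiv2^{26}&e(1/12)&e(1/6)&1.50&2.12\\
61&3\equiv2^6&e(1/12)&-1&2.50&0.27
\end{array}
$$
Every row contradicts \eqref{key}.
\end{proof}

\section{Relations among $L(f,\chi,1)$, character sums and the spectral gap}\label{s5}

In this section $\chi$ is nontrivial and even, except in the final proof. We first turn the failure of $H_p(\chi)$ into a reciprocity law, see Lemma \ref{recip}. Criteria of this kind, in terms of incomplete character sums, go back to Merel \cite{merel}. We then rule out the law in Propositions \ref{real} and \ref{nonreal}.

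Put $s(a)=\im\chi(a)$ and
$$R(t)=\sum_{0\leq a<t}s(a)\qquad(t=0,1,2,\dots).$$
This function has period $p$, and we regard it as a function on $\ff_p$. We have
\begin{align}
R(0)=R(1)=0,\qquad R(t+1)=R(t)+s(t),\qquad R(1-t)=-R(t),\label{basic}
\end{align}
as well as $s(-t)=s(t)$ and $s(1/t)=-s(t)$ for $t\neq0$.

For $t\in\mathbb P^1(\ff_p)$, let $\xi(t)\in H_1(X_0(p),\mathrm{cusps};\mathbb Q)$ be the Manin symbol. For $a\in\ff_p^\times$, it is the class of the path $\{0,1/a\}$. Manin's theorem \cite{manin}, \cite[Chapter 3]{stein} states that the linear relations among these symbols are generated by
\begin{align}
\xi(t)+\xi(-1/t)=0,\qquad \xi(t)+\xi\big(-1/(t+1)\big)+\xi\big(-(t+1)/t\big)=0.\label{maninrel}
\end{align}

\begin{lemma}\label{recip}
The hypothesis $H_p(\chi)$ fails if and only if $\sum_{a\in\ff_p^\times}\ov\chi(a)\xi(a)=0$. In that case it fails for all conjugates of $\chi$, and
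\begin{align}
R(1/t)=-R(t)\qquad\text{for all }t\in\ff_p^\times.\label{law}
\end{align}
\end{lemma}

\begin{proof}
Let $\theta=\sum_a\ov\chi(a)\{a/p,\infty\}\in H_1(X_0(p),\cc)$. For every newform $f$ we have
$$\tau(\ov\chi)L(f,\chi,1)=-2\pi i\int_\theta f(z)\,dz.$$
So $H_p(\chi)$ fails exactly when $\theta$ annihilates all holomorphic differentials. The map $z\mapsto-\ov z$ fixes $\theta$ and exchanges holomorphic and antiholomorphic differentials. The condition is therefore equivalent to $\theta=0$. The Fricke involution $z\mapsto-1/(pz)$ sends $\theta$ to $-\sum\ov\chi(a)\xi(a)$, which proves the first claim. The second follows because the symbols are rational classes.

Taking imaginary parts, we get $\sum s(a)\xi(a)=0$. Put $s(\infty)=0$. By Manin's theorem, $s=P+Q$ on $\mathbb P^1(\ff_p)$, where $P(-1/t)=P(t)$ and $Q(-1/(t+1))=Q(t)$. For $t\in\ff_p$ this gives
$$2s(t)=s(t)-s(-1/t)=Q(t)-Q(-1/t)=Q(t)-Q(t-1).$$
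Hence $Q(t-1)=Q(0)+2R(t)$. For $t\neq0$, the relation $Q(t-1)=Q(-1/t)$ now reads $R(t)=R(1-1/t)$, and \eqref{law} follows from \eqref{basic}.
\end{proof}

\begin{proposition}\label{real}
If $p\geq11$, $\chi^2\neq1$ and $\chi(2)=\pm1$, then $H_p(\chi)$ holds.
\end{proposition}

\begin{proof}
Suppose not, so that \eqref{law} holds. We have $s(2t)=xs(t)$ with $x=\pm1$. We claim that
\begin{align}
R(t)+R(t+1/2)=xR(2t)\qquad(t\in\ff_p).\label{dup}
\end{align}
Indeed, both sides increase by $s(t)+s(t+1/2)$ when $t$ increases by $1$, and both vanish at $t=0$ because $R(1/2)=-R(2)=0$.

By \eqref{basic} and \eqref{law}, we have $R(1/k)=-\sum_{j<k}s(j)$ for $0<k<p$, and
$$R(2/3)=0,\quad R(3/5)=xs(3),\quad R(4/5)=s(3),\quad R(3/10)=2s(3)-s(7/3).$$
Putting $t=1/6$, $3/10$ and $1/10$ in \eqref{dup}, we obtain in turn
$$s(5)=-s(3),\qquad s(7/3)=2s(3),\qquad s(7)+s(9)=xs(3).$$
Write $\chi(3)=e^{i\varphi}$ and $\chi(7/3)=e^{i\gamma}$. The last two equations give
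$$\sin\gamma=2\sin\varphi,\qquad (\cos\gamma+4\cos\varphi-x)\sin\varphi=0.$$
The first forces $|\cos\varphi|\geq\sqrt3/2$, and then the second forces $\sin\varphi=0$. So $\chi(3)$ is real.

Let $m$ be the least positive integer with $s(m)\neq0$. Then $m$ is prime and $5\leq m<p/2$. We have $R(a/b)=0$ whenever $0<a,b<m$. This follows by induction on $a+b$, from \eqref{law} and the relation $R(a/b)=R((a-b)/b)+s((a-b)/b)$.

Now put $k=(m+1)/2$, so that $2\leq k-1$ and $k+1<m$. Then $R(1/k)=0$ and
$$R\Big(\frac{k+1}{2k}\Big)=-R\Big(\frac{k-1}{k+1}\Big)-s\Big(\frac{k-1}{k+1}\Big)=0.$$
Equation \eqref{dup} at $t=1/(2k)$ gives $R(1/(2k))=0$. But $R(1/(2k))=-s(m)\neq0$, a contradiction.
\end{proof}

For the remaining case we use the Kim--Sarnak bound \cite[Appendix 2]{kim}. For a congruence subgroup $\Gamma$, it states that the Laplace eigenvalue of every Maass cusp form is at least
$$\lambda:=975/4096>0.238.$$
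The continuous spectrum starts at $1/4$, and the only residual eigenfunctions are the constants \cite[Chapter 11]{iwaniec}. Thus every real $U$ of mean zero in the Sobolev space $H^1(\Gamma\backslash\hh)$ satisfies
\begin{align}
\lambda\int_{\Gamma\backslash\hh}U^2\,\frac{dX\,dY}{Y^2}\leq\int_{\Gamma\backslash\hh}(U_X^2+U_Y^2)\,dX\,dY,\qquad z=X+iY.\label{gap}
\end{align}
For $n\geq1$ and $\varepsilon>0$, we define
\begin{gather*}
w_n=\frac1p\big(\im(\ov\chi(n)\tau(\chi))\big)^2\in[0,1],\qquad \rho_n=\Big(\frac{\sin(\pi n/p)}{\pi n/p}\Big)^2,\\
I(\varepsilon)=\int_0^\infty\frac{e^{-\varepsilon t}\,dt}{(1+t)^2},\qquad
K_n=\rho_n\Big(\frac{\lambda p\,I(4\pi n/p)}{n^2}-\frac{2\pi}n\Big).
\end{gather*}

\begin{lemma}\label{spectral}
If $\chi^2\neq1$ and \eqref{law} holds, then $\sum_{n\geq1}K_nw_n<0.43$.
\end{lemma}

\begin{proof}
Let $g$ be the continuous function on $\mathbb R$ with $g(0)=0$ and slope $s(a)$ on each interval $[a-\frac12,a+\frac12]$, $a\in\mathbb Z$. It is odd, has period $p$, and satisfies $g(a-\frac12)=R(a)$. Since $\sum_{a=1}^{p} s(a)\cos(2\pi na/p)=\im(\ov\chi(n)\tau(\chi))$, its Fourier series is
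$$g(X)=\sum_{n\geq1}b_n\sin\frac{2\pi nX}p,\qquad b_n^2=\frac{p\,w_n\rho_n}{\pi^2n^2}.$$

Let $\mathcal F$ be the standard fundamental domain of $SL_2(\mathbb Z)$, and let $\mathcal F'$ be its image under $z\mapsto-1/z$. Let $\Gamma^0(p)$ be the subgroup of matrices whose upper right entry is divisible by $p$. It has the fundamental domain $\mathcal F'\cup\bigcup_{|a|<p/2}(\mathcal F+a)$. We put $U=0$ on $\mathcal F'$. On the translates of $\mathcal F$ we put
$$U(z)=\begin{cases}g(X)&\text{if }Y\leq1,\\[2pt] \sum_{n\geq1}b_n\sin(2\pi nX/p)\,e^{-2\pi n(Y-1)/p}&\text{if }Y\geq1.\end{cases}$$

We check that $U$ is continuous on $\Gamma^0(p)\backslash\hh$. The two vertical sides are paired by $z\mapsto z+p$. The two free sides of $\mathcal F'$ are paired with each other, and $g$ vanishes on $[-\frac12,\frac12]$. If $aa^*\equiv-1\pmod p$, then $z\mapsto a^*-1/(z-a)$ lies in $\Gamma^0(p)$. It pairs the bottom arc of $\mathcal F+a$ with that of $\mathcal F+a^*$, sending the point with real part $a+t$ to the point with real part $a^*-t$. So we need $g(a+t)=g(a^*-t)$ for $|t|\leq\frac12$. Both sides are affine in $t$, and they agree at $t=\pm\frac12$, because \eqref{basic} and \eqref{law} give $R(a)=R(a^*+1)$ and $R(a^*)=R(a+1)$.

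The function $U$ is bounded and odd in $X$, so it has mean zero. The part of $\mathcal F$ below $Y=1$ has Euclidean area $\kappa=1-\sqrt3/4-\pi/6$, and $\sum_{a=1}^ps(a)^2=(p-1)/2$. Parseval's identity gives
$$\int(U_X^2+U_Y^2)\,dX\,dY=\pi\sum_{n\geq1}nb_n^2+\kappa\,\frac{p-1}2,\qquad
\int U^2\,\frac{dX\,dY}{Y^2}\geq\frac p2\sum_{n\geq1}b_n^2\,I\Big(\frac{4\pi n}p\Big).$$
In particular $U\in H^1$. We insert these in \eqref{gap} and multiply by $2\pi^2/p$. The result is $\sum K_nw_n\leq\pi^2\kappa<0.43$.
\end{proof}

\begin{proposition}\label{nonreal}
If $p>1000$ and $\chi(2)\neq\pm1$, then $H_p(\chi)$ holds.
\end{proposition}

\begin{proof}
Suppose not. By Lemmas \ref{roots} and \ref{recip}, we may assume that $\omega=\ov x^2$ has real part $c\leq1/2$ and that \eqref{law} holds. We bound $\sum K_nw_n$ from below.

The function $I$ is decreasing. Integration by parts and Jensen's inequality give
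\begin{align}
I(\varepsilon)=1-\varepsilon\int_0^\infty\varepsilon e^{-\varepsilon t}\log(1+t)\,dt\geq1-\varepsilon\log(1+1/\varepsilon).\label{Ibound}
\end{align}
Put $T=p/46>21.7$. For $n\leq T$, we get $I(4\pi n/p)>0.579$. Since $0.238\cdot46\cdot0.579>2\pi$, we have $K_n\geq0$ for these $n$.

For $n=1,2,4,8$, we have $\rho_n>0.999$, and \eqref{Ibound} shows that $I(4\pi n/p)$ exceeds $0.944$, $0.906$, $0.847$, $0.759$, respectively. Therefore
$$K_1>218,\qquad K_2>50,\qquad K_4>11,\qquad K_8>2.$$
We have $w_{2^j}=\frac12\big(1-\re(\omega^j\tau(\chi)^2/p)\big)$, and
$$|218+50\omega+11\omega^2+2\omega^3|^2=45153+20328c+9992c^2+3488c^3.$$
This cubic is increasing in $c$, and its value at $c=1/2$ is $58251<241.4^2$. Hence
\begin{align}
\sum_{n\leq T}K_nw_n\geq218w_1+50w_2+11w_4+2w_8>\frac{281-241.4}2=19.8.\label{head}
\end{align}

For $n>T$ we use $K_nw_n\geq-2\pi\rho_n/n$. Let $h=\pi/p$ and $\Phi(t)=\sum_{n\geq1}n^{-3}\sin^2(nt)$. Then $\Phi(0)=\Phi'(0)=0$, and for $0<t\leq h$ we have
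$$\Phi''(t)=-2\log(2\sin t)\leq-2\log\Big(\frac{2t\sin h}h\Big).$$
Integrating twice gives
$$\sum_{n\geq1}\frac{\rho_n}n=\frac{\Phi(h)}{h^2}\leq\frac32-\log(2\sin h)<1.501+\log\frac p{2\pi}.$$
On the other hand, $\rho_n\geq1-n^2h^2/3$, so
$$\sum_{n\leq T}\frac{\rho_n}n\geq\log(T-1)+0.577-\frac{h^2T(T+1)}6>\log T+0.528.$$
Thus $\sum_{n>T}\rho_n/n<0.973+\log(23/\pi)<2.97$. Together with \eqref{head}, this gives
$$\sum_{n\geq1}K_nw_n>19.8-2\pi\cdot2.97>1.1,$$
which contradicts Lemma \ref{spectral}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\chi$ be odd. By Theorem \ref{odd}, $G_\chi G_{\ov\chi}$ is not a multiple of $E$. Theorem \ref{rankin} with $\psi=\ov\chi$ gives part i).

We turn to part ii). If $\chi$ is trivial, then $L(f,\chi,1)=(1\pm1/p)L(f,1)$, so it suffices to apply part i) to any odd character. Now let $\chi^2\neq1$. If $\chi(2)=\pm1$, we apply Proposition \ref{real}. Otherwise we apply Proposition \ref{nonreal} for $p>1000$, and Theorem \ref{known} ii) for $p<1000$.

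If $\chi$ is even and quadratic, then $\chi(-1/a)=\chi(a)$. The first relation in \eqref{maninrel} gives $\sum\ov\chi(a)\xi(a)=0$, and part iii) follows from Lemma \ref{recip}.
\end{proof}

\section{Proof of Theorem \ref{farkasth}}\label{s6}

It remains to study \eqref{F2}. The next lemma applies to characters of either parity.

\begin{lemma}\label{square}
If $\chi^2\neq1$ and \eqref{F2} holds, then
\begin{align}
1&=x\big((2x-1)\alpha+(u-1)\beta\big),\label{e2}\\
2+2x&=(3y^2-y)\alpha+(y^2-y+2)\beta,\label{e3}\\
2y&=-x^2(1+x)\big((5-2u)\alpha+\beta\big),\label{e4}
\end{align}
and
\begin{align}
\big(2|1-u|-\sqrt{2+u}\big)\sqrt p\leq(5-2u)\sqrt{2+u}+2\sqrt{5-2u}<13.4.\label{ineq}
\end{align}
\end{lemma}

\begin{proof}
The case $n=1$ gives $2\delta_\chi(0)=\alpha+\beta$. With this value, the cases $n=2$ and $n=3$ become \eqref{e2} and \eqref{e3}, and the case $n=4$ becomes
$$3+2x+x^2+2y=(4x^4+x^2-x)\alpha+(x^4+x^2-x+3)\beta.$$
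Subtracting $3+2x+x^2$ times \eqref{e2} gives \eqref{e4}.

We have $|1+x|^2=2+u$ and $|2x-1|^2=5-2u$. By Proposition \ref{parity}, equations \eqref{e2} and \eqref{e4} imply
$$2\big(|1-u|\sqrt p-\sqrt{5-2u}\big)|\alpha|\leq2\leq\sqrt{2+u}\,\big(5-2u+\sqrt p\big)|\alpha|.$$
This is the first inequality in \eqref{ineq}. The second holds because the two summands are at most $3\sqrt6$ and $6$ for $|u|\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{farkasth}]
For $p=3,5,7,13$, the space $M_2(\Gamma_0(p))$ is spanned by $E$, so \eqref{F1} holds for all odd $\chi$. Proposition \ref{parity} and Theorem \ref{odd} give the converse. This proves part i).

The characters listed in part ii) are odd. For nontrivial even $\psi$, the formula of Cohen and Oesterl\'e \cite{co} reads
$$\dim S_2(\Gamma_0(p),\psi)=\frac{p-11}{12}-\frac14\sum_{\substack{t\in\ff_p\\t^2+1=0}}\psi(t)-\frac13\sum_{\substack{t\in\ff_p\\t^2+t+1=0}}\psi(t).$$
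It gives $0$ for $\psi=\chi^2$ in all five cases, so \eqref{F2} holds.

Conversely, suppose that \eqref{F2} holds, and let $N$ be the order of $x$. Then $N$ divides the order of $2$ modulo $p$, and $N\neq2$ by \eqref{e4}. We have $p=|\beta/\alpha|^2$ by Proposition \ref{parity}. Note also that $2$ is a primitive root modulo $5$, $11$, $13$ and $19$, so $\operatorname{ord}\chi=N$ for these primes.

\emph{Case $N\notin\{1,3,4,6,10\}$.} By Lemma \ref{roots} we may take $u<-1.24$, and \eqref{ineq} gives $p\leq13$. So $(p,N)$ is $(11,5)$ or $(13,12)$. In both cases we may take $u<-1.6$, and then \eqref{ineq} gives $p<9$, a contradiction.

\emph{Case $N=10$.} Taking $u=(1-\sqrt5)/2$ in the first inequality of \eqref{ineq} gives $p<36$. Since $2$ has order $5$ modulo $31$, we have $p=11$.

\emph{Case $N=6$.} Here $u=1$ and $x+x^2=2x-1$. Dividing \eqref{e4} by \eqref{e2} gives $\beta/\alpha=-3-2y$. So $p=|3+2y|^2\leq25$, and $p$ is $13$ or $19$. For $p=13$ we would have $y=x^4$ and $|3+2y|^2=7$. Hence $p=19$.

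\emph{Case $N=4$.} We may take $x=i$. Then \eqref{e2} and \eqref{e4} give
$$\beta=(2i-1)\alpha+i,\qquad (4+2i)\alpha=(1-i)y-i,$$
and \eqref{e3} becomes $(y-1)(y+i)(2y+1-2i)=0$. As $|y|=1$, we have $y=1$ or $y=-i$. These give $p=|\beta/\alpha|^2=13$ and $5$, respectively.

\emph{Case $N=3$.} Here \eqref{ineq} gives $3\sqrt p\leq7+2\sqrt7$, so $p$ is $7$ or $13$. Equations \eqref{e2} and \eqref{e4} give
$$p=\frac{|4xy-2y-7|^2}{|4y+1|^2}.$$
If $p=13$, then $y=x$ and the right side is $7$. If $p=7$ and $\chi$ is cubic, then $y=x^2$ and the right side is $7/13$. Hence $p=7$ and $\chi$ has order $6$.

\emph{Case $N=1$.} Equations \eqref{e2} and \eqref{e4} give $\alpha+\beta=1$ and $y=-1$. The case $n=8$ of \eqref{F2} reads $13+2\delta_\chi(7)=15$, so $\chi(7)=0$. Thus $p=7$ and $\chi$ is quadratic, which is excluded.

This proves part ii). Under the assumptions of part iii), it shows that $G_\chi^2$ is not in the Eisenstein subspace, and we conclude by Theorem \ref{rankin} with $\psi=\chi$.
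\end{proof}

\end{document}
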